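\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lan}{\mathrm{Lan}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Weighted resolvent estimates on the cubic lattice]
{A short proof of the weighted resolvent estimates on the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

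\begin{document}

\begin{abstract}
We give a short proof of the theorem of Korotyaev and M{\o}ller that the
resolvent of the Laplacian on $\Z^d$, $d\ge3$, with $\ell^q$-weights is bounded
and H\"older continuous up to the spectrum. A positivity argument reduces the
Bessel integrals involved to order zero, and one interpolation completes the
proof. The range of exponents is larger than in the original theorem, and the
constants are no worse. We also reprove the accompanying results on the free
evolution and on Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We study the operators on $\ell^2(\Z^d)$ given by
\[
(\D f)_n=\frac12\sum_{|m-n|=1}f_m,\qquad H=\D+V,
\]
where $V$ is a real sequence tending to zero. Sequences are identified with
multiplication operators. The spectrum of $\D$ is $[-d,d]$ and is absolutely
continuous. We write $R_0(z)=(\D-z)^{-1}$.

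In $\R^d$, Kato \cite{Ka} obtained weighted resolvent bounds by integrating the
dispersive estimate in time. On the lattice the kernel of $e^{it\D}$ is only
$O(|t|^{-d/3})$, see \cite{SK}. For $\ell^q$-weights, integration then gives
the H\"older exponents $\g<2d/(3q)-1$, and it gives nothing if $d=3$. Korotyaev
and M{\o}ller \cite{KM} proved a resolvent theorem that is out of reach of this
argument for $3\le d\le6$. The kernel is a product of Bessel functions $J_n(t)$,
and their proof follows these functions through the transition region
$t\approx|n|$. It merges estimates of Krasikov \cite{Kr} and Landau \cite{La}
into one pointwise bound, integrates that bound in three regimes of exponents,
and sums the result over the lattice.

Our proof does without these three steps. It rests on the inequality
\begin{equation}\label{key}
\int_0^\infty t^bJ_n(t)^{2k}\,dt\le\int_0^\infty t^bJ_0(t)^{2k}\,dt,
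\qquad n\in\Z,\quad k=1,2,\dots,\quad b<1,
\end{equation}
which holds because a Gaussian on $\R^2$ has a positive Fourier transform. The
function $J_0$ has no transition region, so the right-hand side is easy to
bound. This settles the case of $\ell^2$-weights. We need no decay in $n$,
because the other weights are reached by interpolating with the unitarity of
$e^{it\D}$.

The range of the uniform bound in \cite{KM} has since been enlarged. Tadano and
Taira \cite{TT} reached $q=2d/3$ for $d\ge4$ by means of the endpoint Strichartz
estimate, and Taira \cite{T1} proved H\"older continuity for $q<2d/3$. Taira
\cite{T2} reached $q=3$ for $d=3$. Recently Chen \cite{Ch} obtained $q<4$ for
$d=4$, and $q\le2(d+2)/3$ for $d\ge5$. The last two papers combine Fourier decay
estimates for the Fermi surfaces with a separate treatment of the thresholds.
Their uniform bounds have unspecified constants. The argument below recovers
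these ranges apart from the endpoints, and it does not distinguish thresholds
from other energies.

The idea behind \eqref{key} is the majorant principle for even exponents of
Hardy and Littlewood \cite{HL}. For $b=1$ and $k\ge3$, the inequality is due to
Foschi and Oliveira e Silva \cite{FO} ($k=3$) and to Carneiro, Oliveira e Silva
and Sousa \cite{COS}. Weights with a nonnegative Fourier transform are also used
in sharp restriction theory, see for example \cite{CNO}. From \cite{KM} we keep
the representation of the resolvent by a time integral, split at $t=1$, and the
use of H\"older's inequality on the Bessel factors. The interpolation is an
instance of Stein's method \cite{St}.

\subsection{The free time evolution}
We write $\|\cdot\|_q$ for the norm of $\ell^q(\Z^d)$, $\|\cdot\|$ for the
operator norm and $\|\cdot\|_{\cB_2}$ for the Hilbert--Schmidt norm. Put
$\rho_n=\prod_{j=1}^d(1+|n_j|)^{-1}$ and
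$\|u\|_{q,\kappa}=\|\rho^{-\kappa}u\|_q$. The following is the propagator
estimate of \cite{KM}. The case $\kappa=0$ is the estimate with plain
$\ell^q$-weights.

\begin{theorem}\label{T1}
Let $d\ge1$, $a>1/2$, $2\le q\le\infty$ and $0\le\kappa\le a(1-2/q)$. Then for
$|t|\ge1$
\[
\|ue^{it\D}v\|\le C_\Lan^{2d/q}\,C_a^{d\kappa/a}\,
|t|^{-d(\frac2{3q}+\frac\kappa{2a})}\,\|u\|_{q,\kappa}\|v\|_{q,\kappa},
\]
where $C_\Lan<4/5$ is the constant in \eqref{classical} and
$C_a=3(1+\frac{2a}{2a-1})$.
\end{theorem}

\subsection{The free resolvent}
For $d\ge3$ define
\[
p_d=\begin{cases}3/2,&d=3,\\ (d+2)/3,&d\ge4,\end{cases}
\qquad
M(\theta,\g)=1+\frac{4}{3\min\{1,\ \theta p_d-1-\g\}}.
\]
Our main result is the following.

\begin{theorem}\label{T2}
Let $d\ge3$, $q\ge2$ and $u,v\in\ell^q(\Z^d)$. Put $\theta=2/q$ and assume that
$\theta p_d>1$. Then $Y_0(z)=uR_0(z)v$ is analytic in $\C\setminus[-d,d]$, and
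the following hold.
\begin{enumerate}
\item For all $z\in\C\setminus[-d,d]$,
\[
\|Y_0(z)\|\le M(\theta,0)\,\|u\|_q\|v\|_q.
\]
\item Let $\g\in[0,1]$ and $\g<\theta p_d-1$. If $z,z'\in\C\setminus[-d,d]$ lie
in the same closed upper or lower half-plane, then
\[
\|Y_0(z)-Y_0(z')\|\le2^{1-\g}M(\theta,\g)\,|z-z'|^\g\,\|u\|_q\|v\|_q.
\]
In particular, $Y_0$ extends continuously to $[-d,d]$ from either side.
\end{enumerate}
The same statements hold in Hilbert--Schmidt norm if $\theta=2/q$ is replaced
throughout by $\theta=4/q-1$.
\end{theorem}

This contains the resolvent theorem of \cite{KM}, including its constants
$C_d^\g$ and $\Gamma(q,d,\g)$, which are recalled in Appendix~\ref{AppC}. Put
\[
\g_{3,q}=\frac6q-\frac52,\qquad
\g_{d,q}=\frac{2d}q-\frac{2d+1}3\quad(d\ge4).
\]

\begin{corollary}[Korotyaev--M{\o}ller]\label{CKM}
Let $2\le q<12/5$ if $d=3$, and $2\le q<6d/(2d+1)$ if $d\ge4$. Then
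Theorem~\textup{\ref{T2}(a)} holds with the constant $1+C_d^0\Gamma(q,d,0)$. For
every $\g\in[0,1]$ with $\g<\g_{d,q}$, Theorem~\textup{\ref{T2}(b)} holds with
the constant $1+C_d^\g\Gamma(q,d,\g)$.
\end{corollary}

\begin{remarks}
(1) In operator norm the hypothesis reads $q<2p_d$. The uniform bound fails for
$q>2p_d$ by \cite[Theorem~1.11]{TT}.

(2) The Hilbert--Schmidt statement also covers all $\g\in[0,1]$ with
$\g<\g_{d,q}$, by \eqref{range}. We compare constants with \cite{KM} only in
operator norm.
\end{remarks}

\subsection{Consequences for Schr\"odinger operators}

\begin{theorem}\label{T3}
Let $d\ge3$ and let $V\in\ell^p(\Z^d)$ be real, where $1\le p<p_d$.
\begin{enumerate}
\item Every eigenvalue of $H$ has finite multiplicity.
\item The closure of $\sigma_{\rm pp}(H)\cup\sigma_{\rm sc}(H)$ has Lebesgue
measure zero. It is empty if $\|V\|_p<M(1/p,0)^{-1}$.
\item The wave operators
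$W^\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-it\D}$ exist and are
complete.
\item If $d\ge5$ and $p<(d+2)/6$, then $H$ has finitely many eigenvalues and no
singular continuous spectrum.
\end{enumerate}
\end{theorem}

In \cite{KM} this is proved for $p<6/5$ if $d=3$ and for $p<3d/(2d+1)$ if
$d\ge4$, with $p<3d/(2d+4)$ in (d). These ranges are contained in ours. By
Appendix~\ref{AppC}, the smallness condition in \cite{KM} implies the one in (b).

We close the introduction with the formula for the propagator. The Fourier
transform turns $\D$ into multiplication by $\sum_j\cos k_j$. Hence $e^{it\D}$
is convolution with
\begin{equation}\label{kernel}
K_t(n)=\prod_{j=1}^di^{n_j}J_{n_j}(t),\qquad\text{where}\quad
i^mJ_m(t)=\frac1{2\pi}\int_0^{2\pi}e^{it\cos k+imk}\,dk .
\end{equation}
The $J_m(t)$ are real, and Parseval's identity gives $\sum_mJ_m(t)^2=1$.

\subsection{Plan of the paper}
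Sections~\ref{S2}, \ref{S3} and \ref{S4} prove Theorems~\ref{T1}, \ref{T2} and
\ref{T3}, respectively. Appendix~\ref{AppA} contains pointwise bounds on Bessel
functions, Appendix~\ref{AppB} proves \eqref{key}, and Appendix~\ref{AppC}
deduces Corollary~\ref{CKM}. The whole proof of Theorem~\ref{T2} consists of
Section~\ref{S3} and Appendix~\ref{AppB}. It quotes only the three lines theorem
and the two classical bounds \eqref{classical}.

\section{Bounds on the free time evolution}\label{S2}

\begin{lemma}\label{Lrho}
For $a>1/2$ and $|t|\ge1$ we have
$\|\rho^ae^{it\D}\rho^a\|\le C_a^d|t|^{-d/2}$.
\end{lemma}

\begin{proof}
The operator is a tensor power, so we may take $d=1$. By taking adjoints we may
assume $t\ge1$. Put $s=\sum_n\rho_n^{2a}\le1+\frac2{2a-1}$, so that
$s+3\le\frac23C_a$. If $|n-m|\le t/2$, then $J_{n-m}(t)^2\le4/(3t)$ by
Lemma~\ref{LTuran}. Otherwise $|n|$ or $|m|$ exceeds $t/4$, and the
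corresponding factor $\rho^{2a}$ is at most $4/t$. Since $\sum_mJ_m^2=1$, we get
\[
\|\rho^ae^{it\D}\rho^a\|_{\cB_2}^2
=\sum_{n,m}\rho_n^{2a}\rho_m^{2a}J_{n-m}(t)^2
\le\frac{4s^2}{3t}+\frac{8s}t\le\frac{4(s+3)^2}{3t}\le\frac{C_a^2}t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $T=e^{it\D}$. For bounded nonnegative weights and $0<\tau<1$, the three
lines theorem gives
\[
\|u_0^{1-\tau}u_1^\tau\,T\,v_0^{1-\tau}v_1^\tau\|
\le\|u_0Tv_0\|^{1-\tau}\|u_1Tv_1\|^\tau .
\]
We may assume $u,v\ge0$ and $\|u\|_{q,\kappa}=\|v\|_{q,\kappa}=1$. For
$q<\infty$, write
\[
u=\tilde u^{2/q}\,(\rho^a)^{\kappa/a}\,1^{1-2/q-\kappa/a},\qquad
\tilde u=(\rho^{-\kappa}u)^{q/2},\qquad\|\tilde u\|_2=1,
\]
and factor $v$ in the same way. Using the inequality twice, with $\|T\|=1$, we
find
\[
\|uTv\|\le\|\tilde uT\tilde v\|^{2/q}\,\|\rho^aT\rho^a\|^{\kappa/a}.
\]
By \eqref{classical},
$\|\tilde uT\tilde v\|_{\cB_2}\le\|K_t\|_\infty\le C_\Lan^d|t|^{-d/3}$, and
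Lemma~\ref{Lrho} bounds the other factor. If $q=\infty$, then
$u,v\le\rho^\kappa$ and the first factor is absent.
\end{proof}

\section{Bounds on the free resolvent}\label{S3}

We first show that, at each fixed site, the propagator decays on average almost
like $t^{-p_d}$.

\begin{lemma}\label{Lint}
Let $d\ge3$ and $0<\ve\le\min\{1,p_d-1\}$. Then for all $n\in\Z^d$
\[
\int_1^\infty t^{p_d-1-\ve}|K_t(n)|\,dt\le\frac4{3\ve}.
\]
\end{lemma}

\begin{proof}
Let $d\ge4$. Bounding $d-4$ of the factors in \eqref{kernel} by $t^{-1/3}$, we get
\[
t^{p_d-1-\ve}|K_t(n)|\le t^{1-\ve}\prod_{j=1}^4|J_{n_j}(t)|
\le\frac14\sum_{j=1}^4t^{1-\ve}J_{n_j}(t)^4 ,
\]
and \eqref{B4} gives the claim. If $d=3$, then $\ve\le1/2$ and
\[
t^{1/2-\ve}|K_t(n)|=\bigl(t^{-\ve}J_{n_1}^2\bigr)^{1/2}
\bigl(t^{1-\ve}J_{n_2}^4\bigr)^{1/4}\bigl(t^{1-\ve}J_{n_3}^4\bigr)^{1/4}.
\]
By H\"older's inequality, \eqref{B2} and \eqref{B4}, the integral is at most
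$(\frac2\ve)^{1/2}(\frac8{9\ve})^{1/2}=\frac4{3\ve}$.
\end{proof}

\begin{proposition}\label{Pint}
Let $d\ge3$, $q\ge2$, $\theta=2/q$ and $0<\ve\le\min\{1,\theta p_d-1\}$. Let
$u,v\ge0$ be finitely supported with $\|u\|_q=\|v\|_q=1$, and let $m$ be a
measurable function with $|m(t)|\le t^{\theta p_d-1-\ve}$ for $t\ge1$. Then
\[
\Bigl\|\int_1^\infty m(t)\,ue^{it\D}v\,dt\Bigr\|\le\frac4{3\ve}.
\]
With $\theta=4/q-1$ instead, the same holds in Hilbert--Schmidt norm.
\end{proposition}

\begin{proof}
Put $\alpha(\zeta)=q\zeta/2$ in the first case and $\alpha(\zeta)=q(1+\zeta)/4$
in the second. For $0\le\Re\zeta\le1$ define the finite matrix
\[
F(\zeta)=\int_1^\infty m(t)\,t^{p_d(\zeta-\theta)}\,
u^{\alpha(\zeta)}e^{it\D}v^{\alpha(\zeta)}\,dt ,
\]
where the powers of $u$ and $v$ are zero off their supports. We have
$0<\theta\le1$ and $\alpha(\theta)=1$, so $F(\theta)$ is the operator to be
estimated. The scalar factor in the integrand has modulus at most
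$t^{p_d\Re\zeta-1-\ve}$. By Lemma~\ref{Lint}, $F$ is therefore bounded and
continuous on the strip and analytic in its interior.

Let $\Re\zeta=1$. Then $\Re\alpha=q/2$, and Lemma~\ref{Lint} bounds the $(n,n')$
entry of $F(\zeta)$ by $\frac4{3\ve}u_n^{q/2}v_{n'}^{q/2}$. Hence
$\|F(\zeta)\|\le\|F(\zeta)\|_{\cB_2}\le\frac4{3\ve}$.

Let $\Re\zeta=0$. In the first case $\Re\alpha=0$, so
$\|u^\alpha e^{it\D}v^\alpha\|\le1$. In the second case $\Re\alpha=q/4$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{HS}
\|u^\alpha e^{it\D}v^\alpha\|_{\cB_2}^2
=\sum_l|K_t(l)|^2\sum_nu_n^{q/2}v_{n-l}^{q/2}\le\sum_l|K_t(l)|^2=1 .
\end{equation}
In both cases the norm of $F(\zeta)$ is at most
$\int_1^\infty t^{-1-\ve}dt=1/\ve$. The three lines theorem now gives the bound
at $\zeta=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It suffices to prove the bounds for finitely supported $u,v$. Indeed, by (a) the
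truncations of $Y_0$ then converge uniformly in the relevant norm, which also
gives analyticity. The phases of $u$ and $v$ are unitary operators, so we may
assume $u,v\ge0$ and $\|u\|_q=\|v\|_q=1$. By taking adjoints and by continuity,
we may assume $\Im z,\Im z'<0$. Then
\[
Y_0(z)=-i\int_0^\infty e^{-itz}\,ue^{it\D}v\,dt,\qquad
|e^{-itz}-e^{-itz'}|\le\min\{2,\,t|z-z'|\}\le2^{1-\g}t^\g|z-z'|^\g .
\]
Both (a), where $\g=0$, and (b) thus follow once we know that
\[
\Bigl\|\int_0^\infty m(t)\,ue^{it\D}v\,dt\Bigr\|\le M(\theta,\g)
\qquad\text{whenever }|m(t)|\le t^\g .
\]
The interval $[0,1]$ contributes at most $1$, since $\|ue^{it\D}v\|\le1$. In the
Hilbert--Schmidt case we have $q<4$, so
$\|ue^{it\D}v\|_{\cB_2}\le\|u\|_4\|v\|_4\le1$ as in \eqref{HS}. On $[1,\infty)$
we apply Proposition~\ref{Pint} with $\ve=\min\{1,\theta p_d-1-\g\}$.
\end{proof}

\section{Schr\"odinger operators}\label{S4}

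This section condenses the Birman--Schwinger argument of \cite{KM}. Choose a
strictly positive $u\in\ell^{2p}(\Z^d)$ that equals $|V|^{1/2}$ on the support
of $V$. Then $V=uSu$, where $S=\operatorname{sign}V$ vanishes off that support.
By Theorem~\ref{T2}, the compact operator $A(z)=uR_0(z)u$ is analytic in the
upper half-plane $\C_+$ and extends continuously to $\overline{\C}_+$. It tends
to zero at infinity. Define
\[
\cE=\{\lambda\in\R:\ 1+SA(\lambda)\text{ is not invertible}\}.
\]
The next lemma is a case of a result of Kato and Kuroda \cite{KK}.

\begin{lemma}\label{Lnull}
The set $\cE$ is compact and has measure zero.
\end{lemma}

\begin{proof}
By Theorem~\ref{T2}(a), there is a finite set whose indicator function $\chi$ is
such that $B=SA(1-\chi)$ has norm at most $1/2$ on $\overline{\C}_+$. Since
$1+SA=(1+B)(1+(1+B)^{-1}SA\chi)$, the set $\cE$ consists of the real zeros of
the finite determinant $\det(1+\chi(1+B)^{-1}SA\chi)$. This function is analytic
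in $\C_+$, continuous on $\overline{\C}_+$, and tends to $1$ at infinity. A
bounded analytic function that is not identically zero has nonzero boundary
values almost everywhere, and the lemma follows.
\end{proof}

As $\D$ has no eigenvalues, $R_0(\lambda+i\mu)(\D-\lambda)\to1$ strongly as
$\mu\downarrow0$. Hence, for $f,g\in\ell^2(\Z^d)$ and $\lambda\in\R$,
\begin{equation}\label{fg}
(\D-\lambda)g=uf\quad\Longrightarrow\quad A(\lambda)f=ug .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) Let $Hg=\lambda g$ and $f=-Sug$. By \eqref{fg}, $A(\lambda)f=ug$. So
$g\mapsto f$ maps the eigenspace injectively into the kernel of $1+SA(\lambda)$,
which is finite dimensional.

(b) The resolvent identity gives $u(H-z)^{-1}u\,(1+SA(z))=A(z)$. For every
compact interval $I\subset\R\setminus\cE$ we therefore have
\begin{equation}\label{LAP}
\sup_{\Re z\in I,\ \Im z\ne0}
\bigl(\|u(H-z)^{-1}u\|+\|uR_0(z)u\|\bigr)<\infty,
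\end{equation}
where the lower half-plane is handled by taking adjoints. As $u$ has dense
range, $H$ is purely absolutely continuous in the interior of $I$
\cite[Theorem~XIII.20]{RS}. Thus
$\sigma_{\rm pp}(H)\cup\sigma_{\rm sc}(H)\subset\cE$, and Lemma~\ref{Lnull}
applies. Under the smallness condition, choose $u$ so small off the support of
$V$ that $M(1/p,0)\|u\|_{2p}^2<1$. Then $\|A(\lambda)\|<1$ for all $\lambda$,
and $\cE$ is empty.

(c) By the theory of locally smooth operators
\cite[Theorems~XIII.30 and XIII.31]{RS}, the bound \eqref{LAP} and the
factorization $V=uSu$ imply that $e^{itH}e^{-it\D}E_\D(I^\circ)$ and
$e^{it\D}e^{-itH}E_H(I^\circ)$ converge strongly as $t\to\pm\infty$. Here $E$
denotes the spectral measure and $I^\circ$ the interior of $I$. Since $\cE$ is a
closed null set, the ranges of these projections span dense subspaces of
$\ell^2(\Z^d)$ and of the absolutely continuous subspace of $H$, respectively.
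So the wave operators exist in both directions, which gives completeness.

(d) Now $\g=1$ is allowed in Theorem~\ref{T2}(b), so $A$ is Lipschitz with some
constant $L$. Let $\lambda\in\cE$, and take $f\ne0$ with $f=-SA(\lambda)f$. The
number $\langle f,A(\lambda)f\rangle=-\langle SA(\lambda)f,A(\lambda)f\rangle$
is real. Hence for $\mu>0$
\[
\|R_0(\lambda+i\mu)uf\|_2^2
=\mu^{-1}\bigl|\Im\langle f,(A(\lambda+i\mu)-A(\lambda))f\rangle\bigr|
\le L\|f\|_2^2 .
\]
By the spectral theorem and monotone convergence, $uf=(\D-\lambda)g$ for some
$g\ne0$ with $\|g\|_2^2\le L\|f\|_2^2$. By \eqref{fg}, $f=-Sug$. Thus
$Hg=\lambda g$ and $\|g\|_2^2\le L\|ug\|_2^2$. If $\cE$ were infinite, we would
obtain an orthonormal sequence $g_j$ with $\|ug_j\|_2^2\ge1/L$, contrary to the
compactness of $u$. So $\cE$ is finite, and (d) follows from the proof of (b).
\end{proof}

\appendix

\section{Pointwise bounds on Bessel functions}\label{AppA}

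For $t>0$ and $n\in\Z$ we have the classical bounds
\begin{equation}\label{classical}
J_0(t)^2\le\frac2{\pi t},\qquad
|J_n(t)|\le C_\Lan\,t^{-1/3},\quad C_\Lan=0.7857\ldots,
\end{equation}
see \cite[Theorem~7.31.2]{Sz} and \cite{La}. We quote these sources only for the
numerical constants. With unspecified constants, both bounds follow from van der
Corput's lemma, since the phase $\phi(k)=t\cos k+nk$ in \eqref{kernel} satisfies
$|\phi''|+|\phi'''|\ge t$, and also $|\phi'|+|\phi''|\ge t$ if $n=0$. For
$d=3,4$, the proof of Theorem~\ref{T2} uses the first bound alone.

The next lemma is needed only for Theorem~\ref{T1}. Its proof uses the classical
Tur\'an expression for Bessel functions.

\begin{lemma}\label{LTuran}
For $t>0$ and $n\in\Z$ we have $(1-n^2/t^2)J_n(t)^2\le1/t$.
\end{lemma}

\begin{proof}
Put $D_n=J_n^2-J_{n-1}J_{n+1}$. The recurrence $J_{n-1}+J_{n+1}=(2n/t)J_n$ gives
\[
D_n=\Bigl(J_{n+1}-\frac ntJ_n\Bigr)^2+\Bigl(1-\frac{n^2}{t^2}\Bigr)J_n^2,
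\qquad D_n-D_{n+1}=\frac2tJ_nJ_{n+1}.
\]
Since $\sum_nJ_n^2=1$, the sequence $D_n$ has total variation at most $2/t$ and
tends to zero at both ends. Hence $D_n\le1/t$.
\end{proof}

\section{Weighted integrals of Bessel functions}\label{AppB}

\begin{lemma}\label{Lkey}
The inequality \eqref{key} holds. In particular, for all $n\in\Z$,
\begin{align}
\int_0^\infty t^{-\ve}J_n(t)^2\,dt&\le\frac1{(1-\ve)\ve},&&0<\ve<1,\label{B2}\\
\int_0^\infty t^{1-\ve}J_n(t)^4\,dt&\le\frac4{3(2-\ve)\ve},&&0<\ve\le1.\label{B4}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega(\varphi)=(\cos\varphi,\sin\varphi)$. By \eqref{kernel} and a
rotation, for $x\in\R^2$,
\[
|J_n(|x|)|=\Bigl|\frac1{2\pi}\int_0^{2\pi}
e^{ix\cdot\omega(\varphi)+in\varphi}\,d\varphi\Bigr| .
\]
For $\varphi\in[0,2\pi]^{2k}$ put $\xi=\sum_{j=1}^{2k}(-1)^j\omega(\varphi_j)$
and $\psi=\sum_{j=1}^{2k}(-1)^j\varphi_j$. Expanding the $2k$-th power and
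integrating in $x$ first, we obtain for $s>0$
\[
\int_{\R^2}e^{-s|x|^2}J_n(|x|)^{2k}\,dx
=\frac\pi s\int_{[0,2\pi]^{2k}}e^{-|\xi|^2/(4s)}\,e^{in\psi}\,
\frac{d\varphi}{(2\pi)^{2k}} .
\]
The right-hand side is largest for $n=0$, where the integrand is positive.
Multiply by $s^{-(1+b)/2}$ and integrate over $s>0$. As $b<1$, this turns
$e^{-s|x|^2}$ into a positive multiple of $|x|^{b-1}$. In polar coordinates the
resulting inequality is \eqref{key}.

By \eqref{classical}, $J_0(t)^2\le\min\{1,\frac2{3t}\}$. For $k=1,2$ and
$0<\ve<k$ we conclude that
\[
\int_0^\infty t^{k-1-\ve}J_n(t)^{2k}\,dt
\le\int_0^\infty t^{k-1-\ve}\min\Bigl\{1,\frac2{3t}\Bigr\}^kdt
=\Bigl(\frac23\Bigr)^{k-\ve}\frac k{(k-\ve)\ve},
\]
which implies \eqref{B2} and \eqref{B4}.
\end{proof}

\section{Comparison of constants}\label{AppC}

The constants of \cite{KM} are
\[
C_3^\g=\frac8{1-2\g}+8,\qquad C_4^\g=\frac4{1-\g},\qquad
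C_d^\g=\frac{14\cdot2^{d/4}}{d-4}\quad(d\ge5),
\]
and, for $q>2$ and with $\delta=1-2/q$,
\[
\Gamma(q,d,\g)=\begin{cases}
\bigl(3+\frac{12(q-2)}{12-(5+2\g)q}\bigr)^{3\delta},&d=3,\\[3pt]
\bigl(3+2\bigl(\frac{5q-2}{8-(3+\g)q}\bigr)^{1+\frac1{4\delta}}\bigr)^{4\delta},&d=4,\\[3pt]
\bigl(3+\frac{6d(q-2)}{6d-(2d+1+3\g)q}\bigr)^{d\delta},&d\ge5.
\end{cases}
\]
For $q=2$ one sets $\Gamma=1$, except that $\Gamma(2,4,\g)=(1-\g)^{-1}$. The
denominators are positive when $\g<\g_{d,q}$. We use only that $\Gamma\ge1$, and
that $\Gamma\ge\frac{5q-2}{8-(3+\g)q}\ge4$ if $d=4$ and $q>2$.

\begin{proof}[Proof of Corollary~\ref{CKM}]
The condition on $q$ says that $\g_{d,q}>0$. Let $\g\in[0,1]$ and $\g<\g_{d,q}$.
A direct computation gives
\begin{equation}\label{range}
\Bigl(\frac4q-1\Bigr)p_d-1
=\g_{d,q}+\frac{\max\{d-4,0\}}3\Bigl(1-\frac2q\Bigr)>\g .
\end{equation}
Put $x=p_d-1-\g$. By \eqref{range}, $x>0$ and $2p_d/q-1-\g>x/2$. So
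Theorem~\ref{T2} applies, and it remains to check that
$N=2^{1-\g}M(2/q,\g)$ is at most $1+C_d^\g\Gamma(q,d,\g)$. Note that
$2^{1-\g}\le2-\g$.

If $d=3$, then $x=\frac12-\g$ and
$N\le(\frac32+x)(1+\frac8{3x})\le5+\frac4x\le C_3^\g$.

If $d=4$, then $x=1-\g$. For $q=2$ we have
$N\le(1+x)(1+\frac4{3x})\le1+\frac4x=1+C_4^\g$. For $q>2$ we have
$N\le2+\frac{16}{3x}\le1+4C_4^\g$.

If $d\ge5$, then $x\ge(d-4)/3$. Since $2^y\ge\frac32y$ for all $y$,
\[
N\le2+\frac83\Bigl(1+\frac6{d-4}\Bigr)\le\frac{21}4+\frac{21}{d-4}
=\frac{14}{d-4}\cdot\frac{3d}8\le C_d^\g.\qedhere
\]
\end{proof}

\end{document}
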